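# One line-crossing inequality gives the rate and the limit law of a high-dimensional change-point estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaul, Jandhyala and Fotopoulos (2019) showed that their projected least squares estimator of a high-dimensional change point attains the optimal rate and has a Brownian argmin limit. We give a short proof of both results. In a suitable norm, the $p$-dimensional noise walk satisfies the same line-crossing inequality as a scalar walk, up to a constant factor. One choice of line gives the rate. A second choice shows that estimating the means does not affect the limit. The proof needs weaker hypotheses than the original, and it gives an explicit exponential tail bound at every sample size.

## 1. The theorem

We observe $y_1,\dots,y_T\in\mathbb R^p$, where
$$
y_t=\mu_1+\varepsilon_t\quad(t\le k_0),\qquad y_t=\mu_2+\varepsilon_t\quad(t>k_0),\qquad k_0=\lfloor T\tau^0\rfloor,\quad 0<\tau^0<1 .
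$$
The $\varepsilon_t$ are i.i.d. and centred, with covariance $\Sigma$, and satisfy
$$
\mathbb E\, e^{\langle v,\varepsilon_t\rangle}\le e^{\nu^2\|v\|_2^2/2}\qquad(v\in\mathbb R^p). \tag{1}
$$
Here $\nu>0$ is the $\sigma_\varepsilon$ of [1]. Put $\eta=\mu_1-\mu_2$ and $\xi=\|\eta\|_2>0$. All parameters may depend on $T$, and limits are taken as $T\to\infty$.

Let $\hat\mu_1,\hat\mu_2$ be estimates of the means. They may depend on the data in any way. Put $d_i=\hat\mu_i-\mu_i$ and $\hat\eta=\hat\mu_1-\hat\mu_2$. The *projected least squares estimator* $\tilde\tau$ is any measurable minimiser of $Q(\lfloor T\tau\rfloor)$ over $\tau\in(0,1)$, where
$$
Q(k)=\sum_{t\le k}\langle\hat\eta,y_t-\hat\mu_1\rangle^2+\sum_{t>k}\langle\hat\eta,y_t-\hat\mu_2\rangle^2 .
$$
Its error on the integer scale is
$$
\hat m=\lfloor T\tilde\tau\rfloor-k_0\ \in\ I:=\{-k_0,\dots,T-1-k_0\}.
$$

Write $\Lambda=\log(p\vee T)$. The hypotheses of [1] are the following.

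**(A)** The union $J$ of the supports of $\mu_1,\mu_2$ has at most $s$ elements, and $s\log p/\sqrt T\to0$. Also $\min(\tau^0,1-\tau^0)\ge l_T>0$ and, for a sufficiently small constant $c_0$,
$$
\omega:=\frac{\nu s\Lambda}{\xi\sqrt{Tl_T}}\le c_0 .
$$

**(B)** $\nu$ is bounded, and the eigenvalues of $\Sigma$ lie in a fixed interval $[\kappa,\phi]\subset(0,\infty)$.

**(C)** There is a constant $c$ such that, with probability tending to one,
$$
\|d_i\|_2\le c\,\nu\sqrt{\frac{s\Lambda}{Tl_T}}\quad\text{and}\quad \|(d_i)_{J^c}\|_1\le c\,\|(d_i)_J\|_1\qquad(i=1,2).
$$

Let $W$ be a standard two-sided Brownian motion. The main results of [1] are its Theorem 2.1, Corollary 2.1 and Theorem 2.2, which we state together.

**Theorem 1 (Kaul, Jandhyala and Fotopoulos).** *Assume (A), (B) and (C).*

*(i) We have $\xi^2\hat m/\nu^2=O_p(1)$. In particular, $\mathbb P(\hat m=0)\to1$ if $\xi\to\infty$.*

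*(ii) If also $\omega\to0$, $\xi\to0$ and $\eta^\top\Sigma\eta/\xi^2\to\sigma^2$, then*
$$
T\xi^2\sigma^{-2}(\tilde\tau-\tau^0)\ \Rightarrow\ \operatorname*{argmin}_{r\in\mathbb R}\,\{|r|-2W(r)\}. \tag{2}
$$

## 2. Earlier proofs and what is new

**The original proof.** The proof in [1] controls the error in $\hat\eta$ by a covering argument for sparse vectors and a convex-hull lemma, both adapted from Loh and Wainwright [4]. This gives a lower bound for the criterion on annuli around $k_0$. The rate is obtained by applying that bound in an infinite recursion. The limit law then requires four remainder estimates and the argmax theorem.

Two steps there need further justification. A bound for a fixed endpoint is used for a supremum over endpoints, and the events at successive stages of the recursion are treated as nested. Neither step occurs below.

**Later proofs.** The simplest published treatment I know is that of Kaul, Fotopoulos, Jandhyala and Safikhani [2], extended to several change points in [3]. It studies the unprojected criterion, which has the same minimisers, and it also allows subexponential noise. It uses two separate kinds of deviation bound:

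- a sup-norm bound, uniform over coordinates and times, for the error in $\hat\eta$;
- Kolmogorov's inequality for the noise in the direction $\eta$.

Kolmogorov's inequality controls one window at a time, so different scales must still be combined. Elsewhere in the change-point literature this is done by peeling (for example [6]) or by the Hájek–Rényi inequality, as in Bai's proof of the scalar case [5]. Substituting the Hájek–Rényi inequality into [2] would still leave two separate bounds, a union bound over time, and a polynomial tail.

**The present proof.** We use a single deviation bound, Lemma 3, for the direction $\eta$, the error in $\hat\eta$, and all scales at once. There is no covering, recursion, peeling or union bound over time.

The proof gives a stronger statement. Put $\ell=1+\log p$ and define the random errors
$$
\delta=\frac{\max(\|d_1\|_2,\|d_2\|_2)}{\xi},\qquad \rho=\frac{\sqrt\ell\,\|\hat\eta-\eta\|_1}{\xi}.
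$$

**Theorem 2.** *Assume only the model of Section 1, including (1).*

*(a) For all $T$, $p$, $R\ge0$ and $x>0$,*
$$
\mathbb P\Big(\xi^2|\hat m|\ge x\nu^2,\ \ \delta\le\tfrac16,\ \ \rho\le R\Big)\le 8\exp\Big(-\frac{x}{32(1+R)^2}\Big).
$$

*(b) Suppose that $\delta\to0$ and $\rho\to0$ in probability, that $\nu$ is bounded, and that*
$$
\xi\to0,\qquad \xi^2\min(k_0,T-k_0)\to\infty,\qquad \eta^\top\Sigma\eta/\xi^2\to\sigma^2>0 .
$$
*Then (2) holds.*

Section 4 deduces Theorem 1. The deduction shows that $c_0$ may be any constant and that the assumption $s\log p/\sqrt T\to0$ can be dropped.

**Credit.** The random-walk form of the criterion goes back to Hinkley [7]. The scalar line-crossing inequality comes from Ville's method [8]; see Howard et al. [9] for its history. Ferger [10] used martingale maximal inequalities to obtain exponential tails for other change-point estimators. Pairing an $\ell_1$ error with the sup norm of the noise is standard in sparse estimation. The end of Step 4 is a standard argmax argument; compare [11]. What is new, to my knowledge, is the reduction of the whole theorem to Lemma 3, together with the bound in Theorem 2(a).

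**Results used without proof.** We use Prokhorov's compactness theorem and the portmanteau theorem [13], and three classical one-dimensional facts.

- *Ville's inequality* [8]. A nonnegative supermartingale started at $1$ ever reaches the level $e^u$ with probability at most $e^{-u}$.
- *The Donsker–Prokhorov invariance principle* [12]. For each $T$, let $X_1,X_2,\dots$ be i.i.d. centred real variables. Suppose their variance tends to $\sigma^2>0$ and their fourth moment is bounded in $T$, and let $0<h\to0$. Then the polygonal line through the points $(h^2m,\ h\sum_{i\le m}X_i)$ converges in law to $\sigma W$ in $C[0,K]$, for every $K>0$.
- For $a>0$, the variable $\sup_{r\ge0}\{W(r)-ar\}$ is exponentially distributed (see [9, §1]).

Part (a) uses only Ville's inequality.

## 3. Proof of Theorem 2

For $m\in I$, define the two-sided noise walk
$$
S_m=\sum_{k_0<t\le k_0+m}\varepsilon_t\quad(m\ge0),\qquad S_m=-\sum_{k_0+m<t\le k_0}\varepsilon_t\quad(m<0).
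$$
We measure it in the deterministic norm
$$
\|w\|_*=\max\Big\{\frac{|\langle\eta,w\rangle|}{\xi},\ \frac{\|w\|_\infty}{\sqrt\ell}\Big\}.
$$

### Step 1. The walk stays below a line

**Lemma 3.** *For all $a,b>0$,*
$$
\mathbb P\big(\|S_m\|_*\ge a|m|+b\ \text{ for some } m\in I\big)\le 8e^{-2ab/\nu^2}.
$$

*Proof.* Put $\lambda=2a/\nu^2$ and $u=\lambda b$. We may assume $u\ge1$, since otherwise the bound exceeds $1$.

For a unit vector $v$, (1) gives $\mathbb E e^{\pm\lambda\langle v,\varepsilon_t\rangle}\le e^{\lambda a}$. So $\exp\{\lambda(\langle v,S_m\rangle-a|m|)\}$ is a supermartingale started at $1$, both along $m=0,1,2,\dots$ and along $m=0,-1,-2,\dots$. By Ville's inequality,
$$
\mathbb P\big(\langle v,S_m\rangle\ge a|m|+b\ \text{ for some } m\in I\big)\le 2e^{-2ab/\nu^2}.
$$
Apply this to $v=\pm\eta/\xi$. Apply it also to the $2p$ signed coordinate vectors, with $(a\sqrt\ell,\,b\sqrt\ell)$ in place of $(a,b)$. The probabilities sum to at most
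$$
4e^{-u}+4pe^{-\ell u}=4e^{-u}(1+p^{1-u})\le 8e^{-u}.\qquad\square
$$

### Step 2. The criterion is a perturbed random walk

This step is deterministic. Factoring a difference of squares gives
$$
\langle\hat\eta,y_t-\hat\mu_1\rangle^2-\langle\hat\eta,y_t-\hat\mu_2\rangle^2=\|\hat\eta\|_2^2\,\langle\hat\eta,\ \hat\mu_1+\hat\mu_2-2y_t\rangle .
$$
The vector $\hat\mu_1+\hat\mu_2-2y_t$ equals $\pm\eta+d_1+d_2-2\varepsilon_t$, with the plus sign exactly when $t>k_0$. Summing over the times between $k_0$ and $k_0+m$, we obtain
$$
Q(k_0+m)-Q(k_0)=\|\hat\eta\|_2^2\,L(m),\qquad L(m):=\big\langle\hat\eta,\ |m|\eta+m(d_1+d_2)-2S_m\big\rangle .
$$
With the true means in place of their estimates, $L$ would be
$$
L_0(m):=\xi^2|m|-2\langle\eta,S_m\rangle .
$$

Suppose that $\delta\le1/6$. Then $\hat\eta=\eta+d_1-d_2\ne0$, so $\hat m$ minimises $L$ on $I$. The coefficient of $|m|$ in $L(m)$ is
$$
\|\eta+d_1\|_2^2-\|d_2\|_2^2\quad(m>0),\qquad \|\eta-d_2\|_2^2-\|d_1\|_2^2\quad(m<0).
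$$
Each of these differs from $\xi^2$ by at most $(2\delta+\delta^2)\xi^2\le3\delta\xi^2$. By Hölder's inequality,
$$
|\langle\hat\eta-\eta,S_m\rangle|\le\|\hat\eta-\eta\|_1\|S_m\|_\infty\le\rho\,\xi\|S_m\|_* .
$$
Therefore, whenever $\delta\le1/6$,
$$
|L(m)-L_0(m)|\le 3\delta\,\xi^2|m|+2\rho\,\xi\|S_m\|_*\qquad\text{for all } m\in I. \tag{3}
$$
Since (3) holds pathwise, the dependence of the estimates on the noise plays no role.

### Step 3. The rate

Suppose that $\delta\le1/6$, $\rho\le R$ and $|\hat m|\ge n:=x\nu^2/\xi^2$. By (3) and the bound $|\langle\eta,S_m\rangle|\le\xi\|S_m\|_*$,
$$
0=L(0)\ge L(\hat m)\ge\tfrac12\xi^2|\hat m|-2(1+R)\,\xi\|S_{\hat m}\|_* .
$$
With $a=\xi/(8(1+R))$, this gives
$$
\|S_{\hat m}\|_*\ge2a|\hat m|\ge a|\hat m|+an .
$$
By Lemma 3, the walk reaches this line with probability at most $8e^{-2a^2n/\nu^2}=8e^{-x/(32(1+R)^2)}$. This proves (a). $\square$

### Step 4. The limit law

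Define $Z_T$ by $Z_T(\xi^2m)=L(m)$ for $m\in I$. Make it linear between these grid points and constant beyond the two extreme ones. Define $Z_T^0$ from $L_0$ in the same way. We work in the Polish space $C(\mathbb R)$ with the topology of locally uniform convergence.

*The criterion converges.* Apply the invariance principle to the two independent halves of the walk, with $h=\xi$ and increments $\pm\langle\eta,\varepsilon_t\rangle/\xi$. Their fourth moments are bounded by (1), since $\nu$ is bounded. The two ends of the grid tend to $\pm\infty$ by hypothesis. Hence
$$
Z_T^0\Rightarrow Z,\qquad Z(r):=|r|-2\sigma W(r).
$$

Now take $a=\xi$ and $b=x/\xi$ in Lemma 3. With probability at least $1-8e^{-2x/\nu^2}$, we have $\xi\|S_m\|_*\le\xi^2|m|+x$ for all $m\in I$. If also $\delta\le1/6$, then (3) and interpolation give
$$
|Z_T(r)-Z_T^0(r)|\le(3\delta+2\rho)(|r|+x)\qquad\text{for all } r\in\mathbb R .
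$$
Let $T\to\infty$ and then $x\to\infty$. This shows that $Z_T-Z_T^0\to0$ locally uniformly in probability, so $Z_T\Rightarrow Z$.

*The limit has a unique minimiser.* Almost surely $Z(r)\to\infty$ as $|r|\to\infty$, so a minimiser exists. If there were two, a rational $q$ between them would satisfy
$$
\inf_{r\le q}\{Z(r)-Z(q)\}=\inf_{r\ge q}\{Z(r)-Z(q)\}.
$$
For fixed $q$, the two sides are independent. The right side if $q\ge0$, or the left side if $q<0$, is the negative of an exponential variable and so has no atoms. Equality therefore has probability zero for each of the countably many $q$.

*The minimisers converge.* By (a), $r_T:=\xi^2\hat m$ is tight, and hence so is the pair $(Z_T,r_T)$. By Step 2, with probability tending to one this pair lies in the closed set
$$
\{(f,r)\in C(\mathbb R)\times\mathbb R:\ f(r)\le f(r')\text{ for all } r'\in\mathbb R\}.
$$
By the portmanteau theorem, every subsequential limit in law consists of a copy of $Z$ and a minimiser of that copy. Uniqueness and Prokhorov's theorem now give $r_T\Rightarrow\operatorname{argmin}Z$.

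Finally, $|T\xi^2(\tilde\tau-\tau^0)-r_T|\le\xi^2\to0$. By Brownian scaling, the process $r\mapsto Z(\sigma^2r)$ has the same law as $r\mapsto\sigma^2\{|r|-2W(r)\}$. This gives (2) and proves (b). $\square$

## 4. Proof of Theorem 1

On the event in (C),
$$
\|d_i\|_2\le\frac{c\,\omega\xi}{\sqrt{s\Lambda}},\qquad \|d_i\|_1\le(1+c)\sqrt s\,\|d_i\|_2\le\frac{c(1+c)\,\omega\xi}{\sqrt\Lambda}.
$$
We have $s\ge1$, and $\ell\le2\Lambda$ for $T\ge3$. So, with probability tending to one,
$$
\delta\le\frac{c\,\omega}{\sqrt{\log T}},\qquad \rho\le3c(1+c)\,\omega . \tag{4}
$$

(i) Let $\omega\le c_0$, where $c_0$ is any constant. By (4), with probability tending to one, $\delta\le1/6$ and $\rho\le R:=3c(1+c)c_0$. Theorem 2(a) then gives $\xi^2\hat m/\nu^2=O_p(1)$. If $\xi\to\infty$, the integer $\hat m$ tends to zero in probability, so $\mathbb P(\hat m=0)\to1$.

(ii) If $\omega\to0$, then (4) shows that $\delta\to0$ and $\rho\to0$ in probability. By (1) and (B), $\nu^2\ge\eta^\top\Sigma\eta/\xi^2\ge\kappa$. Hence $\sigma^2>0$, and
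$$
\xi^2\min(k_0,T-k_0)\ge\xi^2(Tl_T-1)=(\nu s\Lambda/\omega)^2-\xi^2\to\infty .
$$
So Theorem 2(b) applies. $\square$

## 5. Two variants

Neither remark is needed for Theorem 1. They show that the same proof covers two variants considered in [1] and [2].

**Centred data.** To make the means sparse, [1] suggests subtracting the sample mean from the data. Let $\mu_1,\mu_2$ now denote the means of the centred data. The noise becomes $\varepsilon_t-\bar\varepsilon$, which adds $2m\langle\hat\eta,\bar\varepsilon\rangle$ to $L(m)$. So (3), and hence Theorem 2, holds with $\delta$ replaced by
$$
\delta+(1+\rho)\|\bar\varepsilon\|_*/\xi .
$$
Apply Lemma 3 to the walk $\varepsilon_1+\dots+\varepsilon_m$, $0\le m\le T$, with $a=x\nu/\sqrt T$ and $b=x\nu\sqrt T$. This gives $\|\bar\varepsilon\|_*=O_p(\nu/\sqrt T)$. Since $\nu/(\xi\sqrt T)\le\omega/\log T\to0$, the added term is $o_p(1)$, and Theorem 1 is unchanged.

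**Subexponential noise.** Suppose (1) holds only for $\|v\|_2\le1/\nu$. Replace $\sqrt\ell$ by $\ell$ in the definitions of $\rho$ and $\|\cdot\|_*$. In the proof of Lemma 3, take $\lambda=\min(2a/\nu^2,1/\nu)$ and use the line $a|m|+\ell b$ for the coordinate vectors. The bound becomes $8e^{-\lambda b}$.

In Step 3 we may take $n=\max(1,x\nu^2/\xi^2)$, because $\hat m$ is an integer. Then $n\ge\sqrt n$, and the bound in Theorem 2(a) becomes
$$
8e^{-\min(2z^2,\,z)},\qquad z=\frac{\sqrt x}{8(1+R)} .
$$
Step 4 is unchanged, since there $a=\xi\le\nu/2$ for large $T$. Thus Theorem 1 holds when its conditions on $\omega$ are imposed on $\omega\sqrt\Lambda$. This is the $s\log^{3/2}(p\vee T)$ scaling of [2].
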